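\documentclass{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dynamo action by planar flows and a converse of the toroidal velocity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

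\begin{abstract}
We determine which constraints of the form $u\cdot N=0$ on the velocity of a conducting fluid prevent it from generating a magnetic field. The conductor is bounded, is surrounded by an insulator, and has piecewise constant conductivity and permeability. We prove that there is only one such constraint: the flow is tangent to concentric spheres, and the conductor is spherically symmetric about their center. In every other case there is a smooth, steady, incompressible dynamo that satisfies the constraint and is supported in any prescribed open part of the fluid. In particular, Zeldovich's planar velocity theorem is false in every bounded conductor, including the ball, where it had remained a conjecture. The proof reduces the problem to a scalar integral equation. For flows along planes or spheres, its kernel comes entirely from refraction at the material interfaces, which we analyze in the function space recently used by Bedrossian, Schang and Weber for the Earth's core.
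\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1946, Elsasser observed that a motion with no radial component cannot maintain the magnetic field of a spherical planet \cite{El}. This \emph{toroidal velocity theorem} was put on a firm basis by Bullard and Gellman \cite{BG} and by Backus \cite{Ba}. Zeldovich found an analogue for motions parallel to a fixed plane \cite{Ze,ZR}, now called the \emph{planar velocity theorem}. Together with Cowling's theorem, these are the standard antidynamo theorems. Both say that a flow is not a dynamo if one of its components vanishes.

The planar velocity theorem assumes that the conductor fills all of space, or at least that its boundaries are parallel to the flow. Bachtiar, Ivers and James \cite{BIJ} pointed out that the proof breaks down in a ball surrounded by an insulator, where the statement becomes a conjecture. They asked for either a proof or a planar dynamo. Most of the flows they computed supported the conjecture, but one indicated growth. To our knowledge, the question has not been decided rigorously.

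It is part of a more general question. Given a conductor and a field of directions $N$, does the condition $u\cdot N=0$ exclude dynamo action? In this paper we answer this for every smooth $N$ and every smooth bounded conductor with piecewise constant physical parameters.

\subsection{Model Description}
The fluid occupies a bounded connected open set $\Omega_o\subset\R^3$ with smooth boundary. Each component of $\R^3\setminus\overline{\Omega}_o$ is a solid at rest. We refer to $\Omega_o$ and to these components as the \emph{media}. In each medium the permeability $\mu>0$ and the conductivity $\sigma\ge0$ are constant. The fluid has constants $\mu_o$ and $\sigma_o>0$, and we write $\eta=(\sigma_o\mu_o)^{-1}$ for its magnetic diffusivity. The unbounded medium has $\sigma=0$. We assume that the pair $(\sigma,\mu)$ jumps across each component of $\partial\Omega_o$. This costs nothing, since a solid with the same constants as the fluid can be counted as part of $\Omega_o$.

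The \emph{conductor} $\Omega_c$ is the interior of the closure of $\{\sigma>0\}$. The main examples are a homogeneous ball and the model of the Earth's core in \cite{BSW}, where $\Omega_o$ is a shell around a conducting inner core.

A \emph{flow} is a real vector field $u\in\mathcal C_0^\infty(\Omega_o)$ with $\dv u=0$. The magnetic field has finite energy and solves
\begin{subequations}\label{eq:model}
\begin{align}
\partial_tB-\curl(u\times B)&=-\curl(\sigma^{-1}\curl\mu^{-1}B)&&\text{in the conducting media},\\
\curl\mu^{-1}B&=0&&\text{in the insulating media},\\
\dv B&=0&&\text{in all media},\\
\jump{B\cdot n}=0,\quad\jump{\mu^{-1}B\times n}&=0&&\text{on }\partial\Omega_o.
\end{align}
\end{subequations}
Between two conducting media, the tangential electric field $(\sigma^{-1}\curl\mu^{-1}B)\times n$ is also continuous. We say that $p\in\C$ is an \emph{eigenvalue} of $u$ if \eqref{eq:model} has a nonzero solution $e^{pt}B(x)$; the weak formulation is in Definition \ref{def:eig}. The flow is a \emph{dynamo} if it has an eigenvalue with $\re p>0$.

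\subsection{Main Result}
Let $O\subset\Omega_o$ be a nonempty connected open set and let $N$ be a smooth unit vector field on $O$. A flow is \emph{admissible} if it is supported in $O$ and satisfies $u\cdot N=0$. We call $N$ \emph{radial} about $x_0$ if $N=\pm(x-x_0)/|x-x_0|$ on $O$. We call the configuration \emph{spherical} if there is a point $x_0$ such that $N$ is radial about $x_0$ and every component of $\partial\Omega_o$ is a sphere centered at $x_0$.

\begin{theorem}\label{thm:main}
If the configuration is not spherical, then for every $\gamma>0$ there is an admissible flow with an eigenvalue satisfying $\re p>\gamma$. If the configuration is spherical, then every eigenvalue of every admissible flow satisfies $\re p<0$.
\end{theorem}

The second statement is the classical toroidal velocity theorem. The first says that no other theorem of this form exists. Taking $N$ constant disproves the planar velocity conjecture, and taking $N$ radial characterizes spherical symmetry.

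\begin{corollary}\label{cor:planar}
For every conductor as above, every vector $e\neq0$ and every ball $O\subset\Omega_o$, there is a dynamo supported in $O$ with $u\cdot e=0$.
\end{corollary}

\begin{corollary}\label{cor:toroidal}
Fix $x_0\in\R^3$. There is a dynamo with $u\cdot(x-x_0)=0$ if and only if some component of $\partial\Omega_o$ is not a sphere centered at $x_0$.
\end{corollary}

Thus an arbitrarily small flattening of the planet, or an arbitrarily small displacement of its inner core, allows dynamo action without radial motion. By Theorem \ref{thm:main}, the flow in a flattened planet may instead be required to follow any given smooth family of equipotential surfaces.

Part of our argument does not use the boundary, and gives the converse of the two classical theorems in all of space.

\begin{theorem}\label{thm:whole}
Let $\Omega_o=\R^3$. If $N$ is neither constant nor radial, then for every $\gamma>0$ there is an admissible flow with an eigenvalue satisfying $\re p>\gamma$.
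\end{theorem}

These results are kinematic. The flows we construct are fast and oscillate on a small scale, and we do not estimate the magnetic Reynolds number they require. In particular, we make no claim about the specific flow computed in \cite{BIJ}.

\subsection{Related Work}
The closest work on Corollary \ref{cor:planar} is the numerical study \cite{BIJ}, which also identified diffusive coupling at the boundary as the gap in the classical proof. The special role of planes and spheres among families of surfaces was discussed by Zeldovich and Ruzmaikin \cite{ZR} and by Ruzmaikin and Sokoloff \cite{RS}; see also \cite{Ma}. Dynamos along other surfaces are known in particular geometries. Ponomarenko's flow is tangent to cylinders \cite{Po}, and its smooth version was treated rigorously by Navarro-Fern\'andez and Villringer \cite{NV}. Gilbert and Ponty gave an asymptotic theory for flows on nested tori \cite{GP}. We know of no earlier existence theorem for a general prescribed foliation, or for a non-integrable field of planes.

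Lateral variations of conductivity \cite{BW} or permeability \cite{GPF} are known to allow dynamo action by plane flows. Kaiser and Busse studied the robustness of the toroidal velocity theorem under such variations \cite{KB}. R\"udiger and Schultz found no corresponding dynamo among Couette flows and argued that nonuniform conductivity does not weaken the theorem \cite{RuS}. Corollary \ref{cor:toroidal} shows that for general toroidal flows it does, already when the conductivity is piecewise constant.

Our first step is an instance of the $\alpha$-effect of Steenbeck, Krause and R\"adler \cite{SKR}. Rigorous two-scale constructions go back to Childress \cite{Ch} and Roberts \cite{Ro}; see \cite{GV,CSV1} for more recent versions. The difficulty here is that the constraint leaves only a rank-one effect, whose coefficient must have zero mean on each leaf or else has a forced sign. Our second step resembles Herzenberg's dynamo \cite{He}, in which a few small eddies amplify each other's fields. The recent construction of smooth fast dynamos on the torus \cite{CSV2} concerns a different question, the limit $\eta\to0$ for a fixed unconstrained flow.

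The functional setting is taken from Bedrossian, Schang and Weber \cite{BSW}, who build on Meir and Schmidt \cite{MS}. They place the transmission conditions and the absence of current in the insulator into one Hilbert space, which removes the exterior electric field from the problem. They control this space by a Biot--Savart law with refraction and use it to prove existence of weak solutions. We use the same law for a different purpose. It gives a scale-invariant bound that lets us magnify an interface and isolate the refracted field. For flows along planes or spheres, this field is the only source of feedback.

\subsection{Outline}
Section \ref{sec:spaces} introduces the function spaces and the Green operator. Section \ref{sec:mean} shows that admissible flows can imitate an electromotive force $a\,(B\cdot N)N$ for suitable functions $a$. Section \ref{sec:dynamo} chooses $a$ so that this force produces growth, and completes the proofs. Appendix \ref{sec:app} contains a perturbation lemma, the solution of a half-space problem, and a proof of the toroidal velocity theorem in our setting.

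\subsection{Notation}
Fields are complex valued unless stated otherwise, and the products $\cdot$ and $\times$ are bilinear. A norm without subscript is an $L^2$ norm or an operator norm. We write $\lesssim$ for an inequality up to a constant that does not depend on the functions being estimated or on the parameters $\lambda,\delta$. The space $\dot H^1(\R^3)$ is the completion of $\mathcal C_0^\infty(\R^3)$ in the norm $\norm{\nabla\phi}$. It is standard that every curl-free field in $L^2(\R^3)$ is the gradient of an element of this space.

\section{Function spaces}\label{sec:spaces}

For a magnetic field $B$, write $J_B=\curl\mu^{-1}B$, taken in the sense of distributions on $\R^3$. Following \cite{BSW}, define
\[
\B^1=\{B\in L^2(\R^3):\ \dv B=0,\ J_B\in L^2(\R^3),\ J_B=0\text{ a.e.\ outside }\Omega_c\},
\]
and let $\B^0$ be the closure of $\B^1$ in $L^2(\R^3)$. We use the forms
\[
\langle B,A\rangle=\int_{\R^3}\mu^{-1}B\cdot\overline A\dd x,\qquad d(B,A)=\int_{\Omega_c}\sigma^{-1}J_B\cdot\overline{J_A}\dd x.
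\]
The first is the inner product of $\B^0$, and their sum makes $\B^1$ a Hilbert space. Let $\D\geq0$ be the self-adjoint operator on $\B^0$ associated with $d$. Its domain is dense in $\B^1$.

\subsection{Biot--Savart law with refraction}
The next estimate is proved in \cite{BSW} for concentric spheres. We recall the argument, since we need it for general interfaces.

\begin{lemma}\label{lem:BS}
Let $\Omega_o$ be bounded. For $B\in\B^1$,
\[
\norm{B}_{L^2(\R^3)}+\norm{B}_{L^6(\R^3)}+\sum_{\text{media }\Omega}\norm{\nabla B}_{L^2(\Omega)}\lesssim\norm{J_B}.
\]
\end{lemma}
\begin{proof}
Let $H_0=\curl(-\Delta)^{-1}J_B$. Since $J_B$ is divergence free and supported in a fixed bounded set, $\curl H_0=J_B$ and $\norm{H_0}_{H^1(\R^3)}\lesssim\norm{J_B}$. Hence $\mu^{-1}B=H_0+\nabla\phi$ with $\phi\in\dot H^1(\R^3)$. Testing $\dv B=0$ against $\phi$ gives $\norm{\nabla\phi}\lesssim\norm{H_0}$.

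The function $\phi$ is harmonic in each medium, and $\jump{\mu\partial_n\phi}=-\jump{\mu}H_0\cdot n$. We use the regularity theorem for transmission problems \cite[Theorem 4.20]{Mc}: an $H^1$ function that is harmonic on both sides of a smooth closed surface, with $\jump{\mu\partial_n\phi}\in H^{1/2}$, is $H^2$ up to the surface from each side, with the corresponding local estimate. Together with interior estimates for harmonic functions, this bounds $\nabla^2\phi$ in $L^2$ of each medium by $\norm{H_0}_{H^1}$. The $L^6$ bound follows from the Sobolev inequality in each medium.
\end{proof}

When $\Omega_o=\R^3$, we have instead $\norm{\nabla B}=\mu_o\norm{J_B}$. Outside Sections \ref{sec:flat} and \ref{sec:toroidal} we use only the bound on $\norm{\nabla B}_{L^2(\Omega_o)}$, so the other arguments cover both settings.

\subsection{The Green operator}
Let $\re p>0$, $E\in L^2(\Omega_c)$ and $F\in\B^0$. By the Lax--Milgram lemma, there is a unique $B\in\B^1$ such that
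\begin{equation}\label{eq:weak}
p\langle B,A\rangle+d(B,A)=\int_{\Omega_c}E\cdot\overline{J_A}\dd x+\langle F,A\rangle\qquad\text{for all }A\in\B^1.
\end{equation}
We write $B=G_pE+(p+\D)^{-1}F$. The operator $G_p$ is analytic in $p$, and the choice $A=B$ gives
\begin{equation}\label{eq:energy}
(\re p)^{1/2}\norm{G_pE}+\norm{J_{G_pE}}\lesssim\norm E.
\end{equation}
Given $\varphi\in\mathcal C_0^\infty(\Omega_c)$, choose $f\in\dot H^1(\R^3)$ so that $A=\mu(\varphi-\nabla f)$ is divergence free. Then $A\in\B^1$ and $J_A=\curl\varphi$, so \eqref{eq:weak} implies
\begin{equation}\label{eq:local}
pB+\curl(\sigma^{-1}J_B)=\curl E+F\ \text{ in }\Omega_c,\qquad pB-\eta\Delta B=\curl E+F\ \text{ in }\Omega_o.
\end{equation}
In particular, $(p+\D)^{-1}$ maps $\B^0$ into $H^2_{\rm loc}(\Omega_o)$, locally uniformly in $p$. For compact $K\subset\Omega_o$, the adjoint of $G_p:L^2(K)\to\B^0$ sends $F$ to the restriction to $K$ of $J_A$, where $A=(\bar p+\D)^{-1}F$. By Rellich's theorem, $G_p:L^2(K)\to\B^0$ is therefore compact.

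We now separate the direct field of a source from its refracted field. Let
\[
\Gamma_p(x)=\frac{e^{-|x|\sqrt{p/\eta}}}{4\pi\eta|x|}
\]
be the fundamental solution of $p-\eta\Delta$. For $E$ compactly supported in $\Omega_o$, define $R_pE$ by
\begin{equation}\label{eq:split}
G_pE=\curl(\Gamma_p*E)+R_pE\qquad\text{in }\Omega_o.
\end{equation}

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] For compact $K\subset\Omega_o$ there is $c>0$ such that the norm of $R_p$ on $L^2(K)$ is $O(e^{-c|p|^{1/2}})$ for $\re p\geq1$.
\item[(b)] For real $p>0$, the operator $R_p$ has a real matrix kernel $R_p(x,y)$. This kernel is real analytic on $\Omega_o\times\Omega_o$ and is annihilated by $p-\eta\Delta$ in each variable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi\in H^2$ have compact support in $\Omega_o$. Then $\curl\Phi\in\B^1$, and an integration by parts in \eqref{eq:weak} gives
\begin{equation}\label{eq:exact}
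G_p(p-\eta\Delta)\Phi=\curl\Phi.
\end{equation}
Here we used that $\nabla\dv\Phi$ is orthogonal to every $J_A$.

For (a), take $\Phi=\chi\,\Gamma_p*E$ with $\chi\in\mathcal C_0^\infty(\Omega_o)$ equal to $1$ near $K$. Then $(p-\eta\Delta)\Phi=E+E'$, where $E'=-\eta[\Delta,\chi]\Gamma_p*E$ satisfies $\norm{E'}\lesssim e^{-c|p|^{1/2}}\norm E$. By \eqref{eq:exact}, $R_pE=-G_pE'$ on $K$. Now apply \eqref{eq:energy}.

For (b), the Schwartz kernel of $R_p$ is annihilated by $p-\eta\Delta_x$ because of \eqref{eq:local}, and by $p-\eta\Delta_y$ because of \eqref{eq:exact}. It thus solves an elliptic equation with constant coefficients in $(x,y)$, and so is analytic.
\end{proof}

\section{Mean-field limit}\label{sec:mean}

\begin{definition}\label{def:eig}
Let $M$ be a bounded matrix field with compact support in $\Omega_o$. A number $p\in\C$ is an \emph{eigenvalue of $M$} if there is a nonzero $B\in\B^1$ that satisfies \eqref{eq:weak} with $E=MB$ and $F=0$. The eigenvalues of a flow $u$ are those of the matrix field $B\mapsto u\times B$.
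\end{definition}

For a flow, this is the weak form of \eqref{eq:model} used in \cite{BSW}. When $\re p>0$, it says that the compact operator $G_pM$ on $\B^0$ has eigenvalue $1$.

We build admissible flows out of wave packets, with wave number $\lambda$ and amplitude $\lambda^{1/2}$.

\begin{definition}\label{def:real}
A real function $a\in\mathcal C_0^\infty(O)$ is \emph{realizable} if, for all large $\lambda$, there are admissible flows given by finite sums
\[
u_\lambda=\re\sum_lv_le^{i\lambda h_l}
\]
with the following properties.
\begin{enumerate}
\item[(i)] The smooth complex fields $v_l$ have disjoint supports in the interior of a fixed smooth compact set $K\subset O$. The phases $h_l$ are real and smooth. On $\supp v_l$, uniformly in $l$ and $\lambda$,
\[
|\nabla^kv_l|\lesssim\lambda^{(k+1)/2},\quad|\nabla^{k+1}h_l|\lesssim1\quad(0\le k\le3),\qquad|\nabla h_l|\gtrsim1,\qquad|v_l\cdot\nabla h_l|\lesssim1.
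\]
\item[(ii)] The matrix fields $M_\lambda$ defined by
\[
M_\lambda B=-\sum_l\frac{B\cdot(\re v_l\times\im v_l)}{\eta\lambda|\nabla h_l|^2}\,\nabla h_l
\]
converge weakly-$*$ in $L^\infty$ to $aN\otimes N$ as $\lambda\to\infty$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:hom}
Let $a$ be realizable, and let $p_0$ be an eigenvalue of $aN\otimes N$ with $\re p_0>0$. Then every neighborhood of $p_0$ contains an eigenvalue of $u_\lambda$ for all large $\lambda$.
\end{proposition}

\subsection{Convergence of eigenvalues}
Write $M=aN\otimes N$. The proposition rests on a compactness statement.

\begin{lemma}\label{lem:compact}
Suppose that $\lambda_n\to\infty$, that $p_n\to p$ with $\re p>0$, and that $F_n\to F$ in $\B^0$. Let $B_n$ be bounded in $\B^0$ and solve
\[
B_n=G_{p_n}(u_{\lambda_n}\times B_n)+(p_n+\D)^{-1}F_n.
\]
Then a subsequence converges strongly in $\B^0$ to a solution of $B=G_pMB+(p+\D)^{-1}F$.
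\end{lemma}
\begin{proof}
We pass to a subsequence with $B_n\rightharpoonup B$, and abbreviate $\lambda=\lambda_n$ and $u=u_{\lambda_n}$. Since $|u|\lesssim\lambda^{1/2}$, \eqref{eq:energy} and Lemma \ref{lem:BS} give
\begin{equation}\label{eq:gradB}
\norm{\nabla B_n}_{L^2(K)}\lesssim\lambda^{1/2}.
\end{equation}

\emph{Step 1: a uniform bound.} Let $c_l$ be supported in $\supp v_l$, with $|c_l|\le\Lambda$ and $|\nabla c_l|\le\Lambda\lambda^{1/2}$. One integration by parts along $\nabla h_l$ gives
\begin{equation}\label{eq:osc}
\Big|\sum_l\int c_le^{\pm i\lambda h_l}f\dd x\Big|\lesssim\Lambda\big(\lambda^{-1}\norm{\nabla f}_{L^1(K)}+\lambda^{-1/2}\norm f_{L^1(K)}\big).
\end{equation}
Take $c_l=v_l$ or $\overline{v_l}$, and $f=B_n\times Z$. By \eqref{eq:gradB}, for every $Z\in H^1(K)$,
\begin{equation}\label{eq:unif}
\Big|\int(u\times B_n)\cdot Z\dd x\Big|\lesssim\norm Z_{L^2(K)}+\lambda^{-1/2}\norm{\nabla Z}_{L^2(K)}.
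\end{equation}

\emph{Step 2: strong convergence.} Let $A_n=(\bar p_n+\D)^{-1}(B_n-B)$. This sequence tends weakly to zero in $\B^0$ and is bounded in $H^2(K)$. Hence $J_{A_n}$ is bounded in $H^1(K)$ and tends to zero in $L^2(K)$. Testing the equation against $A_n$ and using \eqref{eq:unif},
\[
\langle B_n,B_n-B\rangle=\int(u\times B_n)\cdot\overline{J_{A_n}}\dd x+\langle F_n,A_n\rangle\to0.
\]
Thus $B_n\to B$ strongly.

\emph{Step 3: the limiting force.} We claim that
\begin{equation}\label{eq:emf}
\int(u\times B_n)\cdot Z\dd x\to\int MB\cdot Z\dd x\qquad\text{for all }Z\in H^1(K).
\end{equation}
By \eqref{eq:unif}, we may assume that $Z$ is smooth. Define
\[
w=\re\sum_lw_le^{i\lambda h_l},\qquad w_l=\frac{v_l}{\lambda^2|\nabla h_l|^2},\qquad\text{so that }|\nabla^kw_l|\lesssim\lambda^{(k-3)/2}\quad(0\le k\le 3).
\]
Then $u=-\Delta w+\re\sum_lr_le^{i\lambda h_l}$, where $r_l=2i\lambda(\nabla h_l\cdot\nabla)w_l+i\lambda(\Delta h_l)w_l+\Delta w_l$. These satisfy $|r_l|\lesssim1$ and $|\nabla r_l|\lesssim\lambda^{1/2}$, so their contribution to $\int u\cdot(B_n\times Z)$ tends to zero by \eqref{eq:osc} and \eqref{eq:gradB}.

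By \eqref{eq:local}, $B_n\in H^2(K)$. Using $|w|\lesssim\lambda^{-3/2}$, \eqref{eq:gradB} and \eqref{eq:local}, we obtain
\begin{align*}
\int(u\times B_n)\cdot Z\dd x&=-\int w\cdot\Delta(B_n\times Z)\dd x+o(1)=-\int\Delta B_n\cdot(Z\times w)\dd x+o(1)\\
&=\frac1\eta\int(u\times B_n)\cdot\curl(Z\times w)\dd x+o(1).
\end{align*}
The bound on $v_l\cdot\nabla h_l$ gives $|\dv w|\lesssim\lambda^{-1}$. Therefore
\[
\curl(Z\times w)=-(Z\cdot\nabla)w+O(\lambda^{-1})=-\sum_l\frac{Z\cdot\nabla h_l}{\lambda|\nabla h_l|^2}\re\big(iv_le^{i\lambda h_l}\big)+O(\lambda^{-1}).
\]
For $v\in\C^3$ and real $\theta$, we have $\re(ive^{i\theta})\times\re(ve^{i\theta})=\re v\times\im v$. Since the packets have disjoint supports,
\[
\int(u\times B_n)\cdot Z\dd x=\int M_\lambda B_n\cdot Z\dd x+o(1).
\]
Now \eqref{eq:emf} follows from Step 2 and property (ii).

Finally, test the equation against $A$ in the domain of $\D$, for which $J_A\in H^1(K)$. In the limit,
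\[
\langle B,(\bar p+\D)A\rangle=\int MB\cdot\overline{J_A}\dd x+\langle F,A\rangle.
\]
The field $G_pMB+(p+\D)^{-1}F$ satisfies the same identity, and $\bar p+\D$ is onto. The two fields therefore coincide.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hom}]
By \eqref{eq:energy}, $\norm{G_pM}\to0$ as $p\to+\infty$. The analytic Fredholm theorem (Section \ref{sec:pert}) shows that the eigenvalues of $M$ in the right half-plane are isolated. Take an arbitrarily small closed disc about $p_0$ with no eigenvalue of $M$ on its boundary. Suppose that, along a sequence $\lambda_n\to\infty$, the flows $u_{\lambda_n}$ have no eigenvalue in the disc.

Fix $F\in\B^0$. The equation $B=G_p(u_{\lambda_n}\times B)+(p+\D)^{-1}F$ has a unique solution $B_n(p)$, analytic for $p$ in the disc. These solutions are uniformly bounded on the boundary circle. Otherwise we could normalize them and apply Lemma \ref{lem:compact} with $F_n\to0$, producing an eigenvalue of $M$ on the circle.

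By the maximum principle, $B_n(p_0)$ is bounded. Lemma \ref{lem:compact} then shows that $(p_0+\D)^{-1}F$ lies in the range of $I-G_{p_0}M$. This range is therefore dense. By the Fredholm alternative, $I-G_{p_0}M$ is invertible, which is a contradiction.
\end{proof}

\subsection{Realizable coefficients}
The \emph{twist} of $N$ is $\tau=N\cdot\curl N$. For local coordinates $y$, we write $j=\det(\nabla y_1,\nabla y_2,\nabla y_3)$.

If $\tau\equiv0$, the Frobenius theorem provides a \emph{foliated chart} near each point of $O$. By this we mean coordinates $y\in(-1,1)^3$ with $j>0$ and $\nabla y_3$ parallel to $N$.

\begin{lemma}\label{lem:fol}
In a foliated chart, let $\beta\in\mathcal C_0^\infty((-1,1)^3)$ be real with $\int\beta\dd y_1=0$ for all $(y_2,y_3)$. Then $a=j\,\beta(y)$ is realizable.
\end{lemma}
\begin{proof}
The function $\psi_1=-\eta\int_{-1}^{y_1}\beta$ has compact support in the chart. Choose a real $\psi_2$ with compact support in the chart and equal to $y_2$ near $\supp\psi_1$. We use a single packet,
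\[
h=y_3,\qquad v=\lambda^{1/2}\nabla(\psi_1+i\psi_2)\times\nabla h.
\]
Then $ve^{i\lambda h}=\lambda^{1/2}\curl\big((\psi_1+i\psi_2)e^{i\lambda h}\nabla h\big)$ is divergence free and orthogonal to $N$, and (i) holds. Moreover
\[
\re v\times\im v=\lambda\det(\nabla\psi_1,\nabla\psi_2,\nabla h)\nabla h=-\eta\lambda j\beta\,\nabla h,
\]
so $M_\lambda=j\beta\,N\otimes N$ for every $\lambda$.
\end{proof}

Near a point where $\tau\ne0$, Darboux's theorem provides coordinates in which $N=\nabla y_3-y_1\nabla y_2$. In such a chart $j=-\tau$. No phase has gradient parallel to $N$, so we use many thin packets with different phases.

\begin{lemma}\label{lem:contact}
In a Darboux chart, $a=\tau\chi^2$ is realizable for every real $\chi\in\mathcal C_0^\infty$.
\end{lemma}
\begin{proof}
Let $V_1=\partial_{y_1}$, $V_2=\partial_{y_2}+y_1\partial_{y_3}$ and $V_3=\partial_{y_3}$. The first two are orthogonal to $N$, and $V_1\times V_2=N/j$. We have $[V_1,V_2]=V_3$, and $V_3$ commutes with both. For any function $f$, set
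\[
U[f]=j\big((V_3f-V_2V_1f)\,V_1+(V_1^2f)\,V_2\big).
\]
(Formulas of this kind are familiar from Rumin's complex \cite{Ru}.) Then $U[f]\cdot N=0$. Since $V_1$ and $V_2$ preserve $\mathrm dy=|j|\dd x$,
\[
\dv U[f]=j\big(V_1V_3-V_1V_2V_1+V_2V_1^2\big)f=0.
\]

Fix a real $g\in\mathcal C_0^\infty((0,1))$ with $\int (g')^2=2\eta$. For $l\in\mathbb Z$, put
\[
\zeta=\lambda^{1/2}y_1-l,\qquad h_l=y_3-l\lambda^{-1/2}y_2,\qquad v_le^{i\lambda h_l}=U\big[\lambda^{-1/2}\chi\,g(\zeta)e^{i\lambda h_l}\big].
\]
The supports are disjoint, and $v_l=0$ unless $|l|\lesssim\lambda^{1/2}$. We have $V_1h_l=0$, $V_2h_l=\lambda^{-1/2}\zeta$ and $V_3h_l=1$. Hence
\[
v_l=j\lambda^{1/2}\chi\big(g''V_2+i(g-\zeta g')V_1\big)+O(1),\qquad\nabla h_l=N+\lambda^{-1/2}\zeta\nabla y_2.
\]
Each derivative of $v_l$ costs at most a factor $\lambda^{1/2}$, and $v_l\cdot N=0$, so (i) holds. Uniformly on the $l$-th slab,
\[
M_\lambda=\eta^{-1}j\chi^2\,g''(g-\zeta g')\,N\otimes N+O(\lambda^{-1/2}).
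\]
Since $\int_0^1g''(g-\zeta g')\dd\zeta=-\frac12\int_0^1(g')^2\dd\zeta=-\eta$, the weak-$*$ limit is $-j\chi^2N\otimes N=\tau\chi^2N\otimes N$.
\end{proof}

\section{Dynamo action}\label{sec:dynamo}

It remains to find a realizable $a$ for which $aN\otimes N$ has an unstable eigenvalue. This is a scalar problem. Define $\K_pf=N\cdot G_p(fN)$. Suppose that a nonzero $q\in L^2(W)$, where $\supp a\subset W\subset O$, satisfies
\begin{equation}\label{eq:scalar}
q=\K_p(aq)\qquad\text{on }W.
\end{equation}
Then $B=G_p(aqN)$ has $N\cdot B=q$ on $W$, so $p$ is an eigenvalue of $aN\otimes N$.

By \eqref{eq:split}, $\K_p$ is the sum of a refracted part and a direct part. The direct part has kernel
\begin{equation}\label{eq:direct}
N(x)\cdot\big(\nabla\Gamma_p(x-y)\times N(y)\big).
\end{equation}
Near the diagonal, this kernel is governed by the quadratic form
\[
Q_x(z)=\det\big(N(x),\,z,\,(z\cdot\nabla)N(x)\big),\qquad z\in\R^3,
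\]
whose trace is $\tau(x)$.

\begin{lemma}\label{lem:Q}
If $Q_x=0$ for all $x\in O$, then $N$ is constant or radial.
\end{lemma}
\begin{proof}
The map $Lz=(z\cdot\nabla)N$ takes values in $N^\perp$. Since $Q$ vanishes on $N^\perp$, every vector of this plane is an eigenvector of $L$, so $L$ is a scalar $\kappa$ there. For $z\perp N$ we then have $0=Q(N+z)=\det(N,z,LN)$, which forces $LN=0$. Thus $\nabla N=\kappa(I-N\otimes N)$.

Taking the divergence gives $\nabla\kappa=-(N\cdot\nabla\kappa+2\kappa^2)N$, and hence $\nabla\kappa=-\kappa^2N$. As $O$ is connected, either $\kappa\equiv0$ or $\kappa$ never vanishes. In the first case $N$ is constant. In the second, $x-N/\kappa$ has zero derivative, so $N$ is radial.
\end{proof}

\subsection{Growth from the direct field}
\begin{proposition}\label{prop:curved}
Suppose that $Q$ does not vanish identically. Then for every $\gamma>0$ there is a realizable $a$ such that $aN\otimes N$ has an eigenvalue with $\re p>\gamma$.
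\end{proposition}

We will concentrate $a$ on a small scale $\delta$. For $x\in O$ and $\re P>0$, define the integrable kernel
\[
k^x_P(z)=-N(x)\cdot\big(\nabla\Gamma_P(z)\times(z\cdot\nabla)N(x)\big)=-\frac{\Gamma_P'(|z|)}{|z|}\,Q_x(z).
\]
For real $P$ it is real and even, and $\norm{k_P^x}_{L^1}=P^{-1}\norm{k_1^x}_{L^1}$. An integration by parts gives
\begin{equation}\label{eq:mean}
\int_{\R^3}k_1^x\dd z=\tau(x)\int_{\R^3}\Gamma_1\dd z=\tau(x).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $x_1,\dots,x_n\in O$ be distinct and let $D$ be a ball centered at the origin. Suppose that $b_{i,\delta}\in\mathcal C_0^\infty(D)$ converge uniformly to $b_i$ as $\delta\to0$, and set
\[
a_\delta(x)=\delta^{-2}\sum_ib_{i,\delta}\Big(\frac{x-x_i}\delta\Big).
\]
If $f=k_1^{x_1}*(b_1f)$ has a nonzero solution in $L^2(\R^3)$, then $a_\delta N\otimes N$ has an eigenvalue $p=\delta^{-2}(1+o(1))$.
\end{lemma}
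\begin{proof}
Put $p=\delta^{-2}P$, with $P$ in a compact subset of the right half-plane. Rescaling identifies $L^2(\bigcup_i(x_i+\delta D))$ with $L^2(D)^n$. It turns $q\mapsto\K_p(a_\delta q)$ into a compact operator $T_\delta(P)$, analytic in $P$.

The refracted part of $T_\delta(P)$ is $O(\delta^{-2}e^{-c/\delta})$ by Lemma \ref{lem:R}(a). The same holds for the off-diagonal blocks of the direct part, by the decay of $\Gamma_p$. In the $i$-th diagonal block, write $x=x_i+\delta X$, $y=x_i+\delta Y$ and $z=X-Y$. Then
\[
\nabla\Gamma_p(x-y)=\delta^{-2}\nabla\Gamma_P(z),\qquad N(y)=N(x)-\delta(z\cdot\nabla)N(x_i)+O(\delta^2|z|).
\]
The term $N(x)$ contributes nothing to \eqref{eq:direct}. The kernel of the block is therefore
\[
\big(k_P^{x_i}(z)+O(\delta/|z|)\big)\,b_{i,\delta}(Y).
\]
So $T_\delta(P)$ converges in norm, locally uniformly in $P$, to the direct sum $T(P)$ of the operators $f\mapsto k_P^{x_i}*(b_if)$ on $L^2(D)$.

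By assumption $T(1)$ has eigenvalue $1$, and $\norm{T(P)}\to0$ as $P\to+\infty$. By Lemma \ref{lem:pert}, $T_\delta(P_\delta)$ has eigenvalue $1$ for some $P_\delta\to1$. This is \eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curved}]
Choose $x_1$ with $Q_{x_1}\neq0$. If $\tau\not\equiv0$, choose it with $\tau(x_1)\ne0$. The Fourier transform of $k=k_1^{x_1}$ is real, continuous and not identically zero, so it takes some sign $\varepsilon\in\{\pm1\}$ on an open set. If $\tau(x_1)\neq0$, then by \eqref{eq:mean} we may and do take $\varepsilon$ to be the sign of $\tau(x_1)$.

There is $f_0\in\mathcal C_0^\infty(\R^3)$ with $\varepsilon\int\overline{f_0}\,(k*f_0)>0$. Take a real $\varphi\in\mathcal C_0^\infty(\R^3)$ equal to $1$ on $\supp f_0$. The compact self-adjoint operator $f\mapsto\varepsilon\varphi\,k*(\varphi f)$ has an eigenvalue $\nu>0$, with an eigenfunction $f_1$. Set $b=\varepsilon\nu^{-1}\varphi^2$. Then $f=k*(\varphi f_1)$ is nonzero and satisfies $f=k*(bf)$. Let
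\[
a_\delta^+(x)=\delta^{-2}b\big((x-x_1)/\delta\big).
\]

If $\tau(x_1)\ne0$, then for small $\delta$ the function $a_\delta=a_\delta^+$ has the form $\tau\chi^2$ in a Darboux chart. It is realizable by Lemma \ref{lem:contact}.

If $\tau\equiv0$, take a foliated chart with $y(x_1)=0$ and write $a_\delta^+=j\beta_\delta(y)$. Define
\[
a_\delta=j\big(\beta_\delta(y)-\beta_\delta(y_1-\tfrac12,y_2,y_3)\big).
\]
This is realizable by Lemma \ref{lem:fol}. Its second term is concentrated at the point $x_2$ with coordinates $(\frac12,0,0)$. Because the change of coordinates is smooth, that term has the form required in Lemma \ref{lem:conc}, for $D$ large enough.

In both cases Lemma \ref{lem:conc} applies, and we take $\delta$ small.
\end{proof}

\subsection{Growth from the refracted field}\label{sec:flat}
In this section $\Omega_o$ is bounded and $N$ is constant or radial. Changing the sign of $N$ if necessary, we have $N=\nabla h$ with $h=e\cdot x$ or $h=|x-x_0|$. This formula extends $N$ analytically to the connected set $\Omega'$, where $\Omega'=\Omega_o$ in the first case and $\Omega'=\Omega_o\setminus\{x_0\}$ in the second. We call the level sets of $h$ \emph{leaves}.

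\begin{proposition}\label{prop:flat}
Suppose that $N$ is constant or radial and that the configuration is not spherical. Then for every real $p>0$ there is a realizable $a$ such that $p$ is an eigenvalue of $aN\otimes N$.
\end{proposition}

The vectors $N(x)$, $N(y)$ and $x-y$ are now linearly dependent, so the direct kernel \eqref{eq:direct} vanishes identically. This cancellation underlies the classical theorems. What is left of $\K_p$ is the kernel
\[
k(x,y)=N(x)\cdot R_p(x,y)N(y),
\]
which is real analytic on $\Omega'\times\Omega'$ by Lemma \ref{lem:R}(b). We will show that it is nondegenerate near the boundary, and then carry this information to $O$ by analyticity.

\begin{lemma}\label{lem:oblique}
Under the hypotheses of Proposition \ref{prop:flat}, there is a point $x_*\in\partial\Omega_o$ at which $N$ is defined and is neither normal nor tangent to $\partial\Omega_o$.
\end{lemma}
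\begin{proof}
Some component $S$ of $\partial\Omega_o$ is not contained in a leaf. In the planar case this is true of every component, and in the radial case it is the hypothesis. The function $|N\cdot n|$ is continuous on $S$, with $x_0$ removed if necessary, and this set is connected. It equals $1$ where $h$ attains its maximum on $S$. It is not identically $1$, since $h$ is not constant on $S$. So it takes a value in $(0,1)$.
\end{proof}

Choose Cartesian coordinates with $x_*=0$, with $e_3$ the normal pointing into the fluid, and with
\[
e:=N(x_*)=(\sin\vartheta,0,\cos\vartheta),\qquad\sin\vartheta\cos\vartheta\ne0.
\]
Let $\sigma',\mu'$ be the constants of the medium on the other side. Let $R_0(X,Y)$ be the refracted kernel of the corresponding half-space problem, which is computed in Lemma \ref{lem:half}.

\begin{lemma}\label{lem:blow}
As $\delta\to0$, $\delta^2R_p(\delta X,\delta Y)\to R_0(X,Y)$ locally uniformly on $\{X_3>0,\ Y_3>0\}$.
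\end{lemma}
\begin{proof}
For $E\in\mathcal C_0^\infty(\{X_3>0\})$, set $B_\delta(X)=\delta^{-1}\big(G_p[E(\cdot/\delta)]\big)(\delta X)$. Let $\sigma_\delta,\mu_\delta$ be the rescaled coefficients and let $J_\delta=\curl\mu_\delta^{-1}B_\delta$. The bound \eqref{eq:energy} on the current and the $L^6$ bound of Lemma \ref{lem:BS} are invariant under this scaling. Thus
\begin{equation}\label{eq:scaled}
\norm{B_\delta}_{L^6(\R^3)}+\norm{J_\delta}_{L^2(\R^3)}\lesssim\norm E.
\end{equation}
We have $\dv B_\delta=0$, and $J_\delta=0$ in the rescaled insulators. By \eqref{eq:local}, in the rescaled conductor,
\[
\curl(\sigma_\delta^{-1}J_\delta-E)=-\delta^2pB_\delta.
\]
The rescaled interface converges locally to the plane $X_3=0$, and the coefficients converge pointwise off this plane. Every weak limit of $B_\delta$ therefore solves \eqref{eq:half}. By the uniqueness in Lemma \ref{lem:half}, the whole family converges weakly to that solution.

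Write $R^\delta(X,Y)=\delta^2R_p(\delta X,\delta Y)$. In the rescaled fluid, \eqref{eq:split} reads
\[
B_\delta=\curl(\Gamma_{\delta^2p}*E)+\int R^\delta(\cdot,Y)E(Y)\dd Y.
\]
The first term converges to $\curl(\Gamma_0*E)$. Hence $R^\delta\to R_0$ when tested against products of test functions. By \eqref{eq:scaled}, the operators with kernels $R^\delta$ are also uniformly bounded on $L^2$ of each compact subset of the half-space.

Let $\rho\geq0$ be a smooth radial function with small support and integral $1$. The kernel $R^\delta$ is annihilated by $\delta^2p-\eta\Delta$ in each variable, so the mean value property gives
\[
R^\delta(X,Y)=c_\delta\iint R^\delta(\tilde X,\tilde Y)\rho(X-\tilde X)\rho(Y-\tilde Y)\dd\tilde X\dd\tilde Y,\qquad c_\delta\to1.
\]
The harmonic kernel $R_0$ satisfies the same formula with constant $1$. This yields pointwise convergence and local equicontinuity, and so proves the lemma.
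\end{proof}

\begin{lemma}\label{lem:four}
Under the hypotheses of Proposition \ref{prop:flat}, every nonempty open subset of $O$ contains four points $x_1,\dots,x_4$ on a common leaf such that $\det[k(x_i,x_l)]_{i,l=1}^4\ne0$.
\end{lemma}
\begin{proof}
\emph{Step 1: the half-space.} Let $k_0(X,Y)=e\cdot R_0(X,Y)e$. Write $X=(X',X_3)$ and $\xi=|\xi|(\cos\phi,\sin\phi)$. Formula \eqref{eq:R0} gives
\[
k_0(X,Y)=\frac1{8\pi^2\eta}\int_{\R^2}e^{i\xi\cdot(X'-Y')-|\xi|(X_3+Y_3)}\,\omega(\phi)\dd\xi,
\]
where
\[
\omega(\phi)=-\sin\vartheta\sin\phi\,\big((r_\mu+r_\sigma)\sin\vartheta\cos\phi+i(r_\mu-r_\sigma)\cos\vartheta\big).
\]
The reflection coefficients $r_\mu,r_\sigma$ are not both zero, and $\sin\vartheta\cos\vartheta\ne0$. Hence $\omega\not\equiv0$, and $k_0$ is a nonzero analytic function of $(X'-Y',X_3+Y_3)$. It vanishes when $X=Y$, because $\omega$ has mean zero. It tends to zero as $|X'-Y'|\to\infty$ with $X_3+Y_3$ fixed, by the Riemann--Lebesgue lemma.

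Consider the half-plane $\Pi=\{X\cdot e=0,\ X_3>0\}$. On $\Pi\times\Pi$ we have $X_1-Y_1=-(X_3-Y_3)\cot\vartheta$, so the map $(X,Y)\mapsto(X'-Y',X_3+Y_3)$ is open. Thus $k_0$ is not identically zero on $\Pi\times\Pi$. By analyticity, there are $X^1,X^2\in\Pi$ with $k_0(X^1,X^2)k_0(X^2,X^1)\neq0$.

Let $X^3=X^1+Le_2$ and $X^4=X^2+Le_2$, which also lie in $\Pi$. As $L\to\infty$, the matrix $[k_0(X^i,X^l)]$ becomes block diagonal, and
\[
\det[k_0(X^i,X^l)]\to\big(k_0(X^1,X^2)k_0(X^2,X^1)\big)^2\neq0.
\]
Fix $L$ so that the determinant is nonzero.

\emph{Step 2: analytic continuation.} For $b\in\R^3$, define a motion along the leaves by
\[
\Psi_b(x)=x+b\times e\quad\text{(planar case)},\qquad\Psi_b(x)=x_0+\exp(b\times)(x-x_0)\quad\text{(radial case)}.
\]
Let $\mathcal U$ be the set of $(x,b_1,\dots,b_4)$ such that $x\in\Omega'$ and $\Psi_{sb_i}(x)\in\Omega'$ for all $i$ and all $s\in[0,1]$. It is open. It is connected, since it retracts onto $\Omega'\times\{0\}$. The function
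\[
\mathcal F(x,b_1,\dots,b_4)=\det\big[k(\Psi_{b_i}(x),\Psi_{b_l}(x))\big]
\]
is real analytic on $\mathcal U$.

Take $x=\delta X^1$ and $b_i=c\,\delta\,e\times(X^i-X^1)$, where $c=1$ in the planar case and $c=|x_*-x_0|^{-1}$ in the radial case. Then
\[
\Psi_{sb_i}(x)=\delta\big(X^1+s(X^i-X^1)\big)+O(\delta^2),
\]
so this choice lies in $\mathcal U$ for small $\delta$. By Lemma \ref{lem:blow}, $\delta^8\mathcal F\to\det[k_0(X^i,X^l)]\neq0$. Therefore $\mathcal F$ does not vanish identically on any open subset of $\mathcal U$. It remains to take $x$ in the given open set and the $b_i$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Take a foliated chart in $O$ in which $y_3$ is an affine function of $h$, and take four points in it as in Lemma \ref{lem:four}. They are distinct, since the determinant is nonzero, and they have the same coordinate $y_3$. After composing $(y_1,y_2)$ with an orientation-preserving diffeomorphism of the square, we may assume that they also have the same coordinate $y_2$.

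Let $\mathbf k=[k(x_i,x_l)]$. Choose weights
\[
m=(1,1,-1,-1)\ \text{ if }\det\mathbf k<0,\qquad m=(3,-1,-1,-1)\ \text{ if }\det\mathbf k>0.
\]
In both cases $\sum m_i=0$ and $m_1m_2m_3m_4\det\mathbf k<0$. The real quartic polynomial
\[
\Delta_0(z)=\det\big(I-z\,\mathbf k\operatorname{diag}(m)\big)
\]
thus has a negative leading coefficient. Fix $z_1>0$ with $\Delta_0(z_1)<0$.

Let $\rho_\delta$ be a standard mollifier and put $a_\delta=j\sum_im_i\rho_\delta(y-y(x_i))$. The four centers lie on one $y_1$-line and the weights sum to zero. By Lemma \ref{lem:fol}, every real multiple of $a_\delta$ is realizable when $\delta$ is small. The Fredholm determinant of the continuous kernel $k(x,y)a_\delta(y)$ is
\[
\Delta_\delta(z)=\sum_{n\ge0}\frac{(-z)^n}{n!}\int\det[k(x^i,x^l)]_{i,l=1}^n\prod_{i=1}^na_\delta(x^i)\dd x^1\cdots\dd x^n.
\]
The measures $a_\delta\dd x$ have bounded total variation, and they converge weakly to the sum of the point masses $m_i$ at $x_i$. Hadamard's inequality lets us pass to the limit term by term, which gives $\Delta_\delta(z_1)\to\Delta_0(z_1)<0$.

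Since $\Delta_\delta(0)=1$, for small $\delta$ there is $z\in(0,z_1)$ with $\Delta_\delta(z)=0$. By Fredholm's theorem, \eqref{eq:scalar} has a nonzero solution for $a=za_\delta$.
\end{proof}

\subsection{Complete proof}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:whole}]
If $N$ is neither constant nor radial, then $Q\not\equiv0$ by Lemma \ref{lem:Q}, and Proposition \ref{prop:curved} applies. If $N$ is constant or radial, $\Omega_o$ is bounded, and the configuration is not spherical, apply Proposition \ref{prop:flat} with $p=\gamma+1$. In either case we obtain a realizable $a$ and an eigenvalue of $aN\otimes N$ with real part greater than $\gamma$. By Proposition \ref{prop:hom}, the admissible flow $u_\lambda$ has such an eigenvalue when $\lambda$ is large. The spherical case is Lemma \ref{lem:tor}.
\end{proof}

Corollary \ref{cor:planar} is the case of constant $N$. Corollary \ref{cor:toroidal} follows from the case of radial $N$, with $O$ a ball not containing $x_0$, and from Lemma \ref{lem:tor}.

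\appendix
\section{Technical results}\label{sec:app}

\subsection{Analytic families}\label{sec:pert}
We use the analytic Fredholm theorem \cite[Theorem VI.14]{ReS}. It states that if $T(p)$ is an analytic family of compact operators on a connected domain, and $I-T(p)$ is invertible at one point, then $I-T(p)$ is invertible outside a discrete set. The following consequence is standard.

\begin{lemma}\label{lem:pert}
Let $T(P)$ be an analytic family of compact operators on $\{\re P>0\}$, with $\norm{T(P)}\to0$ as $P\to+\infty$. Let $T_\delta(P)$ be analytic families of compact operators that converge to $T(P)$ in norm, uniformly near $P_0$. If $T(P_0)$ has eigenvalue $1$, then $T_\delta(P_\delta)$ has eigenvalue $1$ for some $P_\delta\to P_0$.
\end{lemma}
\begin{proof}
Take an arbitrarily small circle about $P_0$ on which $I-T$ is invertible. For small $\delta$, the inverses of $I-T_\delta$ are uniformly bounded on this circle. Suppose that they exist throughout the enclosed disc along a sequence $\delta\to0$. By the maximum principle they are then bounded at $P_0$, so $I-T(P_0)$ is invertible. This is a contradiction.
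\end{proof}

\subsection{Refraction at a plane}
Let $(\sigma,\mu)=(\sigma_o,\mu_o)$ for $X_3>0$ and $(\sigma,\mu)=(\sigma',\mu')$ for $X_3<0$. The conductor is $\R^3$ if $\sigma'>0$, and is the upper half-space if $\sigma'=0$. Given $E\in\mathcal C_0^\infty(\{X_3>0\})$, we consider
\begin{equation}\label{eq:half}
\begin{gathered}
B\in L^6(\R^3),\qquad\dv B=0,\qquad J=\curl\mu^{-1}B\in L^2(\R^3),\\
J=0\text{ outside the conductor},\qquad\curl(\sigma^{-1}J-E)=0\text{ in the conductor}.
\end{gathered}
\end{equation}
Define the reflection coefficients
\[
r_\mu=\frac{\mu'-\mu_o}{\mu'+\mu_o},\qquad r_\sigma=\frac{\sigma'-\sigma_o}{\sigma'+\sigma_o}.
\]
For $\xi\in\R^2\setminus\{0\}$, let $t=(\xi/|\xi|,0)$ and $s=e_3\times t$. We write $E_t=E\cdot t$ and $E_s=E\cdot s$.

\begin{lemma}\label{lem:half}
Problem \eqref{eq:half} has a unique solution. For $X_3>0$ it equals $\curl(\Gamma_0*E)+\int R_0(\cdot,Y)E(Y)\dd Y$, where
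\begin{equation}\label{eq:R0}
R_0(X,Y)E=\frac1{8\pi^2\eta}\int_{\R^2}e^{i\xi\cdot(X'-Y')-|\xi|(X_3+Y_3)}\big(r_\mu\,iE_s(e_3-it)+r_\sigma(E_t-iE_3)s\big)\dd\xi.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $E=0$. In the conductor $J=\sigma\nabla f$ for some $f$, which we extend by even reflection if $\sigma'=0$. Testing $\dv J=0$ against $f$ gives $J=0$. Then $\mu^{-1}B=\nabla\phi$ with $\dv(\mu\nabla\phi)=0$. The functions
\[
\phi(X',X_3)-\phi(X',-X_3)\qquad\text{and}\qquad\mu_o\phi(X',X_3)+\mu'\phi(X',-X_3)
\]
are harmonic for $X_3>0$. The first has zero Dirichlet data and the second has zero Neumann data. They extend by reflection to entire harmonic functions with gradients in $L^6$, and so are constant. This proves uniqueness.

For existence, take the Fourier transform in $X'$. The transform of $\Gamma_0$ is $e^{-|\xi||X_3|}/(2\eta|\xi|)$. Below the support of $E$, the direct field $\curl(\Gamma_0*E)$ therefore has transform
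\[
e^{|\xi|X_3}\big(\alpha(e_3+it)+\beta s\big),\qquad\binom\alpha\beta=\frac1{2\eta}\int e^{-i\xi\cdot Y'-|\xi|Y_3}\binom{iE_s}{E_t-iE_3}(Y)\dd Y.
\]
For $X_3>0$ we add the reflected field, and for $X_3<0$ we use the transmitted field. Their transforms are, respectively,
\[
e^{-|\xi|X_3}\big(r_\mu\alpha(e_3-it)+r_\sigma\beta s\big)\qquad\text{and}\qquad e^{|\xi|X_3}\Big((1+r_\mu)\alpha(e_3+it)+\frac{\mu'}{\mu_o}(1+r_\sigma)\beta s\Big).
\]
Both fields are harmonic and divergence free. They belong to $H^1$ of their half-spaces, because $\alpha$ and $\beta$ are bounded and decay exponentially. The terms containing $\alpha$ are gradients and carry no current.

At $X_3=0$, the components $B_3$ and $\mu^{-1}B\cdot s$ are continuous by construction. So is $\mu^{-1}B\cdot t$, because $(1-r_\mu)/\mu_o=(1+r_\mu)/\mu'$. If $\sigma'>0$, the tangential part of $\sigma^{-1}J$ is continuous because $(1-r_\sigma)/\sigma_o=(1+r_\sigma)/\sigma'$. If $\sigma'=0$, then $r_\sigma=-1$ and the transmitted field carries no current. Thus \eqref{eq:half} holds, and the reflected field gives \eqref{eq:R0}.
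\end{proof}

\subsection{The toroidal velocity theorem}\label{sec:toroidal}
For completeness, we adapt the classical argument \cite{BG,Ba} to discontinuous coefficients.

\begin{lemma}\label{lem:tor}
Suppose that every component of $\partial\Omega_o$ is a sphere centered at the origin. Then a flow with $u\cdot x=0$ has no eigenvalue with $\re p\ge0$.
\end{lemma}
\begin{proof}
Let $B$ be an eigenfunction with $\re p\ge0$, and write $H=\mu^{-1}B$. We use polar coordinates $(r,\hat x)$, with a subscript $S$ for operators on the unit sphere and a subscript $\parallel$ for tangential parts. Note that $\sigma$ and $\mu$ depend only on $r$, and that $\dv_Su=0$.

By Lemma \ref{lem:BS} and the continuity of $B_r$, the function $q=r^2B_r$ is in $H^1_{\rm loc}((0,\infty)\times\mathbb S^2)$. The condition $\dv B=0$ reads $\mu^{-1}\partial_rq=-r\dv_SH_\parallel$. Hence, in distributions,
\[
r^2(\curl J_B)_r=\partial_r(r\dv_SH_\parallel)-\Delta_SH_r=-\partial_r(\mu^{-1}\partial_rq)-\mu^{-1}r^{-2}\Delta_Sq.
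\]
The left side involves only angular derivatives of $J_B$, so it can be evaluated separately in each medium. By \eqref{eq:local}, it equals $-\sigma(pq+u\cdot\nabla q)$.

Test this identity against $\bar q$ in the measure $\mathrm dr\dd\hat x$ and take real parts. Cutoffs at $r=0$ and $r=\infty$ can be removed, since $\int r^{-2}|q|^2\dd r\dd\hat x=\norm{B_r}^2<\infty$. We obtain
\[
\int\Big(\re p\;\sigma|q|^2+\mu^{-1}|\partial_rq|^2+\mu^{-1}r^{-2}|\nabla_Sq|^2\Big)\dd r\dd\hat x=0.
\]
So $q$ is constant, and the finiteness of $\norm{B_r}$ forces $q=0$.

It follows that $H=r^{-1}\hat x\times\nabla_S\phi$, where $\phi$ has mean zero on each sphere. Then $J_B=r^{-2}(\Delta_S\phi)\hat x-r^{-1}\nabla_S\partial_r\phi$ and $u\times B=\mu r^{-1}(u\cdot\nabla_S\phi)\hat x$. Let $A\in\B^1$ be the field obtained from $B$ by replacing $\phi$ with $(-\Delta_S)^{-1}\phi$. With this test field, the right side of \eqref{eq:weak} is $-\int\mu r^{-1}(u\cdot\nabla_S\phi)\bar\phi\dd r\dd\hat x$, which is purely imaginary. Therefore
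\[
\re p\int\mu|\phi|^2\dd r\dd\hat x+\int_{\{\sigma>0\}}\sigma^{-1}\big(|\partial_r\phi|^2+r^{-2}|\nabla_S\phi|^2\big)\dd r\dd\hat x=0.
\]
Thus $J_B=0$, and $B=0$ by Lemma \ref{lem:BS}. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BIJ} A. A. Bachtiar, D. J. Ivers and R. W. James, \emph{Planar velocity dynamos in a sphere}, Proc. R. Soc. A \textbf{462} (2006).
\bibitem{Ba} G. Backus, \emph{A class of self-sustaining dissipative spherical dynamos}, Ann. Physics \textbf{4} (1958).
\bibitem{BSW} J. Bedrossian, T. Schang and F. Weber, \emph{Existence of solutions for a model of the Earth's magnetic field}, arXiv:2605.21786.
\bibitem{BG} E. C. Bullard and H. Gellman, \emph{Homogeneous dynamos and terrestrial magnetism}, Philos. Trans. R. Soc. A \textbf{247} (1954).
\bibitem{BW} F. H. Busse and J. Wicht, \emph{A simple dynamo caused by conductivity variations}, Geophys. Astrophys. Fluid Dyn. \textbf{64} (1992).
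\bibitem{Ch} S. Childress, \emph{New solutions of the kinematic dynamo problem}, J. Math. Phys. \textbf{11} (1970).
\bibitem{CSV1} M. Coti Zelati, M. Sorella and D. Villringer, \emph{Alpha-unstable flows and the fast dynamo problem}, arXiv:2504.00855.
\bibitem{CSV2} M. Coti Zelati, M. Sorella and D. Villringer, \emph{Smooth autonomous fast dynamo action on the three-torus}, arXiv:2609.04153.
\bibitem{El} W. M. Elsasser, \emph{Induction effects in terrestrial magnetism. Part I. Theory}, Phys. Rev. \textbf{69} (1946).
\bibitem{GPF} B. Gallet, F. P\'etr\'elis and S. Fauve, \emph{Dynamo action due to spatially dependent magnetic permeability}, Europhys. Lett. \textbf{97} (2012).
\bibitem{GV} D. G\'erard-Varet, \emph{Oscillating solutions of incompressible magnetohydrodynamics and dynamo effect}, SIAM J. Math. Anal. \textbf{37} (2005).
\bibitem{GP} A. D. Gilbert and Y. Ponty, \emph{Dynamos on stream surfaces of a highly conducting fluid}, Geophys. Astrophys. Fluid Dyn. \textbf{93} (2000).
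\bibitem{He} A. Herzenberg, \emph{Geomagnetic dynamos}, Philos. Trans. R. Soc. A \textbf{250} (1958).
\bibitem{KB} R. Kaiser and F. H. Busse, \emph{On the robustness of the toroidal velocity theorem}, Geophys. Astrophys. Fluid Dyn. \textbf{111} (2017).
\bibitem{Ma} A. Mangalam, \emph{A unified description of anti-dynamo conditions for incompressible flows}, arXiv:astro-ph/0501041.
\bibitem{Mc} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.
\bibitem{MS} A. J. Meir and P. G. Schmidt, \emph{Variational methods for stationary MHD flow under natural interface conditions}, Nonlinear Anal. \textbf{26} (1996).
\bibitem{NV} V. Navarro-Fern\'andez and D. Villringer, \emph{Spectral instability in the smooth Ponomarenko dynamo}, arXiv:2509.19201.
\bibitem{Po} Yu. B. Ponomarenko, \emph{Theory of the hydromagnetic generator}, J. Appl. Mech. Tech. Phys. \textbf{14} (1973).
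\bibitem{ReS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, Academic Press, 1980.
\bibitem{Ro} G. O. Roberts, \emph{Spatially periodic dynamos}, Philos. Trans. R. Soc. A \textbf{266} (1970).
\bibitem{RuS} G. R\"udiger and M. Schultz, \emph{On the toroidal-velocity antidynamo theorem under the presence of nonuniform electric conductivity}, arXiv:2110.02309.
\bibitem{Ru} M. Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994).
\bibitem{RS} A. A. Ruzmaikin and D. D. Sokoloff, \emph{Helicity, linkage and dynamo action}, Geophys. Astrophys. Fluid Dyn. \textbf{16} (1980).
\bibitem{SKR} M. Steenbeck, F. Krause and K.-H. R\"adler, \emph{Berechnung der mittleren Lorentz-Feldst\"arke f\"ur ein elektrisch leitendes Medium in turbulenter, durch Coriolis-Kr\"afte beeinflu{\ss}ter Bewegung}, Z. Naturforsch. A \textbf{21} (1966).
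\bibitem{Ze} Ya. B. Zeldovich, \emph{The magnetic field in the two-dimensional motion of a conducting turbulent liquid}, Sov. Phys. JETP \textbf{4} (1957).
\bibitem{ZR} Ya. B. Zeldovich and A. A. Ruzmaikin, \emph{The magnetic field in a conducting fluid in two-dimensional motion}, Sov. Phys. JETP \textbf{51} (1980).
\end{thebibliography}

\end{document}
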